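\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Corollary}[Thm]{Corollary}
\newtheorem{Proposition}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bk}{\mathbf k}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\rch}{\widetilde{\operatorname{ch}}}
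\newcommand{\pD}{{}^{\mathfrak p}D}
\newcommand{\ptau}{{}^{\mathfrak p}\tau}

\begin{document}

\title[Characteristic Cohomology without Kite Maps]
{Characteristic Cohomology of Matrix Singularities without Kite Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A holomorphic matrix $f_0$ in $n$ variables pulls back cohomology from the Milnor fiber and the complement of the variety of singular matrices. Damon showed that the resulting characteristic cohomology contains a prescribed exterior algebra when $f_0$ contains a ``kite map''. We obtain his conclusion from a weaker, algebraic hypothesis: an ideal of minors of $f_0$ has a minimal prime of the largest possible height, whose multiplicity is not a zero divisor in the coefficient ring.

We then determine the characteristic subalgebra of the Milnor fiber for every finitely determined general, symmetric or skew-symmetric matrix singularity. Over any ring, it is the cohomology of the universal Milnor fiber modulo the classes of degree at least $n$. Finally, we drop all hypotheses on $f_0$ and classify the rational characteristic subalgebras that occur. They are exactly the quotients by proper multigraded ideals. In particular, they are not determined by the monomials that survive in them.
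\end{abstract}
\maketitle

\section*{Introduction}

Let $M$ be the space of general, symmetric or skew-symmetric complex $m\times m$ matrices, with $m$ even in the last case, or the space of $m\times p$ matrices with $m>p$. Let $\cD\subset M$ consist of the matrices that do not have full rank. A holomorphic germ $f_0:\C^n,0\to M,0$ whose image is not contained in $\cD$ defines a matrix singularity $\cV_0=f_0^{-1}(\cD)$. The classes pulled back by $f_0$ form Damon's \emph{characteristic cohomology} \cite{D1}. It consists of a subalgebra $\cC(f_0;R)$ of the cohomology of the complement of $\cV_0$ and, for square matrices, a subalgebra $\cA(f_0;R)$ of the cohomology of its Milnor fiber. The latter is a quotient of $H^*(F;R)$, where $F$ is the Milnor fiber of $\cD$. For general matrices, $F=SL_m(\C)$ and $H^*(F;R)=\Lambda^*R\langle e_3,e_5,\dots,e_{2m-1}\rangle$.

The main theorem of \cite{D2} is a sufficient condition for part of this algebra to survive. For general matrices it says that $\Lambda^*R\langle e_3,\dots,e_{2\ell-1}\rangle$ injects into $\cA(f_0;R)$ if $f_0$ contains a \emph{kite map of size $\ell$} \cite[Thm.~4.1]{D2}. This means that the restriction of $f_0$ to some submanifold is equivalent to the direct sum of a generic $\ell\times\ell$ matrix and a generic diagonal matrix. There are versions for the other types, and for complements and links \cite[Thms.~6.1, 7.5]{D2}. A kite map is an immersion, so the criterion is silent, for example, when the entries of $f_0$ have no linear terms. The determination of $\cA(f_0;R)$ is posed as a problem in \cite[\S2]{D2}. We prove three results in this direction.

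First, the kite can be replaced by a dimension count (Theorem \ref{T:height}). It suffices that the locus where $f_0$ has corank at least $\ell$ have one component of the expected codimension, with multiplicity not a zero divisor in $R$. A kite map produces such a component of multiplicity one, so this contains all three of Damon's detection theorems.

Second, for every finitely determined square matrix singularity and every coefficient ring,
\[
\cA(f_0;R)\;\simeq\;H^*(F;R)/H^{\geq n}(F;R)
\]
(Corollary \ref{C:fd}). For these germs we also obtain the Stiefel--Whitney classes and the module structure asked for in \cite[\S2]{D2}. Theorem \ref{T:rect} is the counterpart for non-square matrices, where degree has to be replaced by a different grading.

Third, we determine which quotients of $H^*(F;\Q)$ occur when $f_0$ is arbitrary (Theorem \ref{T:class}). For general matrices, a proper ideal is the kernel for some germ if and only if it is homogeneous both for degree and for the number of factors $e_j$. Necessity comes from Hodge theory. The substance of the theorem is that there is no other restriction.

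The closest earlier work, apart from \cite{D1,D2}, is Zach's theorem \cite[Thm.~1.1]{Z} that a truncated cohomology ring of a Grassmannian embeds in the cohomology of the determinantal smoothing of an isolated determinantal singularity; see also the survey \cite{FZ}. Our second result is a local Lefschetz theorem in the tradition of Hamm--L\^e \cite{HL} and Kato--Matsumoto \cite{KM}, proved with standard tools from the theory of perverse sheaves. Its non-square version rests on a computation of Raicu--Weyman \cite{RW}, and follows the link between perverse filtrations and Lefschetz theorems found by de Cataldo--Migliorini \cite{dCM}. The cycles used for the first result are analogues, for singular values, of the multiple-eigenvalue cycles studied by Agrachev \cite{A}. The third result combines polynomial approximation, as used by Swan \cite{Sw}, with the idea of trivializing bundles by frames in general position, as in Goncharov's construction of Chern classes \cite{G}. What remains undecided is listed at the end of \S\ref{S:ex}.

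\vspace{1ex}
\centerline{CONTENTS}
\begin{enumerate}
\item Cohomology for the Varieties of Singular Matrices
\item Detecting Characteristic Cohomology by Ideals of Minors
\item Characteristic Cohomology of Finitely Determined Matrix Singularities
\item Vanishing of Classes on Zariski Neighborhoods
\item Classification of the Characteristic Subalgebras
\item Examples and Remaining Problems
\end{enumerate}

\section{Cohomology for the Varieties of Singular Matrices}\label{S:setup}

\subsection*{Notation for the Four Types}
In the square cases put $p=m$, and in all cases put $r=m-p$. The corank of a matrix is the dimension of its kernel in $\C^p$. Coranks are understood to be even in the skew-symmetric case. The matrices of corank $\ell$ form a connected complex manifold $\Sigma_\ell$, of codimension $\kappa(\ell)$ in $M$. Put $\Omega=M\setminus\cD$. In the square cases let $H$ be the determinant, or the Pfaffian for skew-symmetric matrices, and let $F=H^{-1}(1)$.

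Let $B$ be a small ball about $0\in\C^n$, and put $\cU=B\setminus\cV_0$. In the square cases let $\cV_w=B\cap(H\circ f_0)^{-1}(w)$ be the Milnor fiber, with $w>0$ small. After rescaling by a positive number, $f_0$ gives a map $f_{0,w}:\cV_w\to F$. For a commutative ring $R$,
\[
\cC(f_0;R)=f_0^*H^*(\Omega;R),\qquad \cA(f_0;R)=f_{0,w}^*H^*(F;R).
\]
For a field $\bk$ of characteristic zero, the characteristic cohomology $\cB(f_0;\bk)$ of the link is defined in \cite{D1} by Alexander duality, so that $\dim\cB^{2n-2-i}=\dim\cC^i$ for $i>0$. Our statements about $\cC(f_0;\bk)$ therefore give statements about the link, which we do not repeat.

\subsection*{The Exterior Algebras}
Let $M_\ell$ be the space of $(\ell+r)\times\ell$ matrices of the given type, so that $\dim M_\ell=\kappa(\ell)$. Its open set $\Omega_\ell$ of matrices of full rank deformation retracts onto $\Omega^c_\ell=\{\nu\in M_\ell:\nu^*\nu=I\}$. Direct sum with a fixed nonsingular matrix gives an inclusion $\iota:\Omega_\ell\to\Omega$.

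\begin{table}[h]
\begin{tabular}{|l|c|c|l|}
\hline
Type and coefficients & $\kappa(\ell)$ & $\Omega_\ell^c$ & Generators of $H^*(\Omega_\ell;R)$\\ \hline
general, any $R$ & $\ell^2$ & $U_\ell$ & $e_1,e_3,\dots,e_{2\ell-1}$\\ \hline
non-square, any $R$ & $\ell(\ell+r)$ & $U_{\ell+r}/U_r$ & $e_{2r+1},e_{2r+3},\dots,e_{2r+2\ell-1}$\\ \hline
skew-symmetric, any $R$ & $\binom{\ell}{2}$ & $U_\ell/Sp_{\ell/2}$ & $e_1,e_5,\dots,e_{2\ell-3}$\\ \hline
symmetric, $R=\Z/2\Z$ & $\binom{\ell+1}{2}$ & $U_\ell/O_\ell$ & $e_1,e_2,\dots,e_\ell$\\ \hline
symmetric, $R=\bk$ & $\binom{\ell+1}{2}$ & $U_\ell/O_\ell$ & $e_{4j+1}$, $0\leq 2j<\ell$\\ \hline
\end{tabular}
\vspace{1ex}
\caption{Codimensions, compact models and exterior generators. Here $\deg e_j=j$, and $\bk$ is a field of characteristic zero.}
\label{Tab}
\end{table}

We use the following facts; see \cite[Chap.~3]{MT}, \cite{D3} and \cite[\S\S2, 6, 7]{D2}. With coefficients as in Table \ref{Tab}, $H^*(\Omega;R)$ is the exterior algebra on the generators listed for $\ell=p$. Let $\Lambda_\ell$ be its subalgebra on the generators listed for $\ell$. Then
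\begin{equation}\label{E:iota}
\iota^*:\Lambda_\ell\longrightarrow H^*(\Omega_\ell;R)\quad\text{is an isomorphism.}
\end{equation}
In the square cases $e_1$ is the pull-back by $H$ of the generator of $H^1(\C^*)$. The other generators restrict to free exterior generators of $H^*(F;R)$, with one exception. For symmetric matrices with $m$ even and $R=\bk$, the algebra $H^*(F;\bk)$ is the tensor product of this exterior algebra with $\bk[\chi]/(\chi^2)$. Here $\chi$ is the Euler class of the standard oriented real bundle of rank $m$ on $F=SL_m(\C)/SO_m(\C)$. For any $m$, the Stiefel--Whitney classes of this bundle are the mod $2$ generators $e_2,\dots,e_m$. We write $\Lambda'_\ell\subset H^*(F;R)$ for the image of $\Lambda_\ell$.

\subsection*{Choice of Rational Generators}
Over $\Q$ we fix the generators up to scalars. On $GL_m(\C)$ we take primitive classes $e_{2j-1}$. In the non-square case, $H^*(\Omega;\Q)$ is the subalgebra of $H^*(GL_m(\C);\Q)$ generated by those with $j>r$. In the symmetric and skew-symmetric cases we restrict those with $j$ odd to $\Omega\subset GL_m(\C)$. These restrictions are generators. Indeed, an orbit map $g\mapsto gA_0g^T$ pulls $e_{2j-1}$ back to $(1+(-1)^{j-1})e_{2j-1}$, so they generate a free exterior algebra, and it has the same dimension as $H^*(\Omega;\Q)$.

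In every case $e_{2j-1}$ has Hodge type $(j,j)$ \cite[Thm.~9.1.5]{De}. The \emph{length} of a monomial is its number of factors $e_{2j-1}$; a factor $\chi$ is not counted.

\section{Detecting Characteristic Cohomology by Ideals of Minors}\label{S:height}

For $1\leq\ell\leq p$, let $X_\ell=f_0^{-1}(\overline\Sigma_\ell)$. It is defined by the minors of $f_0$ of size $p-\ell+1$, or by the Pfaffians of size $m-\ell+2$ in the skew-symmetric case. Each of its components has codimension at most $\kappa(\ell)$. The multiplicity of a component is the length of the quotient by this ideal, localized at the corresponding minimal prime.

\begin{Thm}\label{T:height}
Let $f_0:\C^n,0\to M,0$ define a matrix singularity of any of the four types. Take $R$ as in Table \ref{Tab}, with $\ell$ odd in the last row. Suppose that the germ $X_\ell,0$ has an irreducible component of codimension $\kappa(\ell)$ and multiplicity $\mu$, and that multiplication by $\mu$ is injective on $R$. Then:
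\begin{itemize}
\item[a)] $f_0^*$ maps $\Lambda_\ell$ injectively into $\cC(f_0;R)$;
\item[b)] in the square cases, $f_{0,w}^*$ maps $\Lambda'_\ell$ injectively into $\cA(f_0;R)$.
\end{itemize}
\end{Thm}

\begin{Remark}
A kite map of size $\ell$ meets $\Sigma_\ell$ transversally wherever its generic block vanishes and its diagonal part is nonsingular. So if $f_0$ contains one, then $f_0$ meets $\Sigma_\ell$ transversally at points arbitrarily near $0$, and the hypothesis holds with $\mu=1$. The parity condition loses nothing here: in the last row, for $\ell$ even, $\Lambda_\ell=\Lambda_{\ell-1}$, and a kite of size $\ell$ contains one of size $\ell-1$. The theorem itself does not require $f_0$ to have corank exactly $\ell$ at any point.
\end{Remark}

\subsection*{Matrices with a Multiple Smallest Singular Value}
Let $s_1\leq\dots\leq s_p$ be the singular values of $A\in M$, and put $s_{p+1}=\infty$. The functions $s_1,\dots,s_p$ are $1$-Lipschitz for the operator norm. For $A_0\in\Sigma_k$ put
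\[
\cN_{A_0}=\{\nu\in M: A_0^*\nu=0,\ \nu A_0^*=0\}.
\]
This is a complex subspace complementary to $T_{A_0}\Sigma_k$. Unitary frames of $\ker A_0$ and $\ker A_0^*$ identify it with $M_k$; in the symmetric and skew-symmetric cases we take the two frames to be conjugate. Thus $\cN$ is a smooth bundle over $\Sigma_k$. Its structure group is $U_{k+r}\times U_k$ or $U_k$, which is connected and preserves $\Omega^c_k$.

The map $(A_0,\nu)\mapsto A_0+\nu$ is a diffeomorphism
\begin{equation}\label{E:tube}
\{(A_0,\nu)\in\cN:\|\nu\|<s_{k+1}(A_0)\}\longrightarrow\{A\in M:s_k(A)<s_{k+1}(A)\}.
\end{equation}
Its inverse is given by $\nu=A\Pi$, where $\Pi$ is the spectral projection of $A^*A$ for the $k$ smallest eigenvalues. That $A\Pi$ has the same symmetry as $A$ follows from the diagonal and block diagonal normal forms under unitary congruence \cite[\S4.4]{HJ}.

In these coordinates the semialgebraic set
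\[
\Gamma_k=\{A:0<s_1(A)=s_k(A)<s_{k+1}(A)\}
\]
is given by $\nu\in\R_{>0}\cdot\Omega_k^c$. It is therefore a submanifold of real codimension $2\kappa(k)-\dim\Omega_k^c-1$. This equals $k^2-1$ for general and non-square matrices, and $\kappa(k)-1$ for the other two types. Hence
\begin{equation}\label{E:codim}
\dim\Gamma_k\leq\dim\Gamma_\ell-2\qquad\text{for }k>\ell.
\end{equation}

The manifold $\Omega_\ell^c$ is orientable, except in the symmetric case with $\ell$ even. In that case we use coefficients $\Z/2\Z$ in the next proposition, and otherwise $\Z$. Since the structure group is connected, an orientation of $\Omega_\ell^c$ gives a coorientation of $\Gamma_\ell$.

\begin{Proposition}\label{P:cycle}
Let $D\subset\C^{\kappa(\ell)}$ be a closed ball, and let $f$ be a holomorphic map from a neighborhood of $D$ to $M$. Suppose that $f|_D$ meets $\overline\Sigma_\ell$ only at the center, with intersection multiplicity $\mu$. Then there is a class $z\in H_*(D\cap f^{-1}(\Omega))$ with $f_*z=\mu\,\iota_*[\Omega_\ell^c]$ in $H_*(\Omega)$.
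\end{Proposition}

\begin{proof}
Choose $a>0$ with $s_\ell\circ f\geq3a$ on $\partial D$. By Sard's theorem there is an arbitrarily small $S\in M$, with $\|S\|<a$, such that $g=f+S$ and $g|_{\partial D}$ are transverse to every $\Sigma_k$ and every $\Gamma_k$. Then $g|_D$ meets $\overline\Sigma_\ell$ in exactly $\mu$ interior points $x_1,\dots,x_\mu$, all mapping to $\Sigma_\ell$.

Near $g(x_i)$ use \eqref{E:tube} with $k=\ell$, and trivialize $\cN$ by unitary frames. The differential of $\nu\circ g$ at $x_i$ is a complex linear isomorphism onto $M_\ell$. So $\nu\circ g$ is an orientation preserving smooth chart at $x_i$. For $\eta>0$ small, the set $\{s_\ell\circ g\leq\eta\}$ is the disjoint union of the balls $\|\nu\|\leq\eta$ in these $\mu$ charts.

Consider the compact subanalytic set
\[
Y=\{x\in D:s_1(g(x))=s_\ell(g(x))\geq\eta\},
\]
which $g$ maps into $\Omega$. By \eqref{E:codim} and transversality, its closed subset lying over $\bigcup_{k>\ell}\Gamma_k$ has dimension at most $\dim\Omega^c_\ell-1$. The rest of $Y$ is an oriented manifold with boundary, of dimension $\dim\Omega^c_\ell+1$. Its boundary consists of a part in $\partial D$ and of the $\mu$ manifolds $z_i=\eta\,\Omega_\ell^c$ in the charts. The $z_i$ all inherit the same orientation, because the charts preserve orientation. After triangulating $Y$, we obtain a cycle $z$ in $Y\cap\partial D$ homologous in $Y$ to $z_1+\dots+z_\mu$.

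On $z_i$ the map $g$ has the form $\nu\mapsto(A_0(\nu),\nu)$, with $A_0(\nu)$ close to $g(x_i)$. We can deform $A_0(\nu)$ to a constant, and then move this constant along a path in the connected manifold $\Sigma_\ell$, rescaling $\nu$ as needed. These homotopies stay in $\Omega$, and they show that $g_*z_i=\iota_*[\Omega^c_\ell]$. Hence $g_*z=\mu\,\iota_*[\Omega^c_\ell]$.

Finally, on $Y\cap\partial D$ we have $s_1\circ g=s_\ell\circ g>2a$. So $f+tS$ maps this set into $\Omega$ for $0\leq t\leq1$. Thus $z$ is a cycle in $f^{-1}(\Omega)$, and $f_*z=g_*z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:height}]
Let $D\subset B$ be a small complex ball of dimension $\kappa(\ell)$, transverse to the given component at a general point. Since $\overline\Sigma_\ell$ is Cohen--Macaulay, its intersection multiplicity with $f_0|_D$ is $\mu$ \cite[Prop.~7.1]{F}. Proposition \ref{P:cycle} gives $z\in H_*(\cU)$ with $f_{0*}z=\mu\,\iota_*[\Omega^c_\ell]$.

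Let $\alpha\in\Lambda_\ell$ be homogeneous and nonzero. There is a monomial $\beta$ such that $\alpha\beta$ is $b$ times the product of all generators of $\Lambda_\ell$, with $b\neq0$ in $R$. By \eqref{E:iota}, $\langle f_0^*(\alpha\beta),z\rangle$ is a unit multiple of $\mu b$, which is nonzero. This proves a).

For b), represent a nonzero homogeneous element of $\Lambda'_\ell$ by a class $\alpha\in\Lambda_\ell$ not involving $e_1$. By a), $f_0^*e_1\cup f_0^*\alpha\neq0$. Cup product with $f_0^*e_1$ is, up to sign, the composite $H^i(\cU)\to H^i(\cV_w)\to H^{i+1}(\cU)$ of two maps in the Wang sequence of the Milnor fibration. Hence $f_0^*\alpha$ is nonzero on $\cV_w$.
\end{proof}

\section{Characteristic Cohomology of Finitely Determined Matrix Singularities}\label{S:fd}

Let $Z\subset\cV_0$ be the analytic set of points at which $f_0$ is not transverse to the stratification $\{\Sigma_k\}$. Let $c$ be its codimension in $\C^n$ at $0$, with $c=\infty$ if $Z$ is empty. The germ $f_0$ is finitely determined when $Z\subset\{0\}$, that is, when $c\geq n$; see \cite[\S1]{D1}.

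\subsection*{Square Matrices}

\begin{Thm}\label{T:lef}
Let $f_0$ define a square matrix singularity of any of the three types, and let $R$ be any commutative ring. The maps
\[
f_{0,w}^*:H^i(F;R)\to H^i(\cV_w;R),\qquad f_0^*:H^i(\Omega;R)\to H^i(\cU;R)
\]
are bijective for $i\leq c-2$ and injective for $i=c-1$.
\end{Thm}

For $m=1$ this is the cohomological form of the Kato--Matsumoto theorem.

\begin{Corollary}\label{C:fd}
Suppose in addition that $f_0$ is finitely determined.
\begin{itemize}
\item[a)] $\cA(f_0;R)\simeq H^*(F;R)/H^{\geq n}(F;R)$.
\item[b)] If $R$ is $\Z$ or a field, then $H^*(\cV_w;R)\simeq\cA(f_0;R)\oplus R^b$ as a module over $\cA(f_0;R)$, for some $b$. The second summand lies in degree $n-1$.
\item[c)] In the symmetric case, for $i>0$, the $i$-th Stiefel--Whitney class of the pulled back bundle on $\cV_w$ is nonzero exactly when $2\leq i\leq\min(m,n-1)$.
\item[d)] $\cC^i(f_0;R)\simeq H^i(\Omega;R)$ for $i<n$, and $\cC^i(f_0;R)=0$ for $i>n$.
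\end{itemize}
\end{Corollary}

We use constructible complexes over a field, with the middle perversity \cite[Chap.~X]{KS}. Put $N=\dim M$, so that a local system on $M$ lies in perverse degree $N$. Put $f_0^\natural=f_0^![2N-2n]$.

\begin{Lemma}\label{L:perv}
Let $P$ be a constructible complex on $M$.
\begin{itemize}
\item[i)] If $P\in\pD^{\geq N+a}$, then $H^i_Z(B;f_0^*P)=0$ for $i<c+a$.
\item[ii)] If $P\in\pD^{\leq N+a}$, then $\cH^i(f_0^\natural P)_0=0$ for $i>n+a$.
\end{itemize}
\end{Lemma}

\begin{proof}
In case i), the pull-back of $P$ to $B\times M$ lies in $\pD^{\geq N+n+a}$. The graph of $f_0$ is cut out by $N$ equations, and restriction to a hypersurface lowers such a bound by at most one. So $f_0^*P\in\pD^{\geq n+a}$. Its exceptional restriction to $Z$ satisfies the same bound. Since $\dim Z\leq n-c$, that restriction has no cohomology sheaves in degrees below $c+a$. This gives i). The Verdier dual estimate gives $f_0^\natural P\in\pD^{\leq n+a}$ in case ii), and the assertion follows.
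\end{proof}

Let $j:\Omega\to M$ and $j':\cU\to B$ be the inclusions. For a local system $\cL$ of finite rank on $\Omega$, put $K=Rj_*\cL\in\pD^{\geq N}$. Since $\Omega$ is a cone, $\cH^i(K)_0=H^i(\Omega;\cL)$. Base change gives $f_0^\natural K=Rj'_*f_0^*\cL$. There is a natural transformation $f_0^*\to f_0^\natural$, and $f_0^*K\to f_0^\natural K$ is an isomorphism on $B\setminus Z$, where $f_0$ is noncharacteristic \cite[Prop.~5.4.13]{KS}. Consequently the pull-back $H^i(\Omega;\cL)\to H^i(\cU;f_0^*\cL)$ is identified with each of the maps
\begin{equation}\label{E:maps}
H^i(B;f_0^*K)\to H^i(B\setminus Z;f_0^*K),\qquad \cH^i(f_0^*K)_0\to\cH^i(f_0^\natural K)_0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:lef}]
We regard $(\Omega,\cU)$ and $(F,\cV_w)$ as pairs by means of mapping cylinders. By \eqref{E:maps} and Lemma \ref{L:perv} i),
\begin{equation}\label{E:van}
H^i(\Omega,\cU;\cL)=0\qquad\text{for $i<c$ and every $\cL$.}
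\end{equation}
Let $\mathbb F$ be an algebraically closed field of any characteristic. For $\lambda\in\mathbb F^*$, let $\cL_\lambda$ be the pull-back by $H$ of the rank one local system on $\C^*$ with monodromy $\lambda$. The infinite cyclic cover of $(\Omega,\cU)$ defined by $\log H$ is homotopy equivalent to $(F,\cV_w)$. So, with $\tau$ the monodromy, there is an exact sequence
\[
H^i(\Omega,\cU;\cL_\lambda)\longrightarrow H^i(F,\cV_w;\mathbb F)\xrightarrow{\ \lambda\tau-1\ }H^i(F,\cV_w;\mathbb F).
\]
For $i<c$, \eqref{E:van} shows that the automorphism $\tau$ has no eigenvector. Hence the finite dimensional space $H^i(F,\cV_w;\mathbb F)$ is zero.

Both pairs have finitely generated integral homology, and their cohomology vanishes in degrees below $c$ in every characteristic. Their integral homology therefore vanishes in these degrees, and so does their cohomology with coefficients in $R$.
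\end{proof}

\begin{proof}[Proof of Corollary \ref{C:fd}]
The spaces $\cV_w$ and $\cU$ are Stein manifolds of dimensions $n-1$ and $n$, so they have no cohomology above these degrees. With Theorem \ref{T:lef} this gives a) and d), and c) is a case of a).

For b), the cokernel of $f_{0,w}^*$ lies in degree $n-1$ and embeds in $H^n(F,\cV_w;R)$. This group is free, because the homology of the pair vanishes in lower degrees. So $\cA^{n-1}(f_0;R)$ has a free complement in $H^{n-1}(\cV_w;R)$. The complement is a submodule, since it lies in the top degree.
\end{proof}

\begin{Remark}\label{R:wh}
Degree $n$ of the complement can be settled over $\Q$ when $f_0$ is weighted homogeneous. Suppose $f_0(t\cdot x)=g_1(t)f_0(x)g_2(t)$, for an action of $\C^*$ with positive weights and one-parameter subgroups $g_1,g_2$. With $F_0=(H\circ f_0)^{-1}(1)$, the action gives a finite covering $\C^*\times F_0\to\C^n\setminus\cV_0$. The class $e_1$ pulls back to a generator of $H^1(\C^*;\Q)$. The other $e_j$, being primitive, pull back to their images on $F_0$. Hence $\cC(f_0;\Q)$ is the tensor product of $\Lambda^*\Q\langle e_1\rangle$ with the subalgebra of $\cA(f_0;\Q)$ generated by the $e_j$.
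\end{Remark}

\subsection*{Non-square Matrices}
Now let $r>0$. The complement is no longer Stein, and classes of degree greater than $n$ can survive. Define the \emph{level} of a monomial of degree $i$ and length $k$ to be $i-kr$.

\begin{Thm}\label{T:rect}
Let $f_0$ define a non-square matrix singularity. Then $f_0^*:H^*(\Omega;\Q)\to H^*(\cU;\Q)$ is injective on the span of the monomials of level less than $c$, and it annihilates every monomial of level greater than $n$.
\end{Thm}

\begin{proof}
Take $\cL=\Q$. By \cite[Main Theorem, (1.3)]{RW}, the nonzero local cohomology modules $\cH^q_{\cD}(\mathcal O_M)$ are those with $q=kr+1$ for $1\leq k\leq p$, and the $k$-th is the intersection homology module of $\overline\Sigma_k$. So the nonzero perverse cohomology sheaves of $K$ are the $IC(\overline\Sigma_k)$, in degrees $N+kr$ for $0\leq k\leq p$. Let $\cP_k\subset H^*(\Omega;\Q)$ be the image of the stalk cohomology of $\ptau^{\leq N+kr}K$ at $0$. We claim that $\cP_k$ is spanned by the monomials of length at most $k$.

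The variety $\{(A,L):L\subset\ker A,\ \dim L=k\}$ is a resolution of $\overline\Sigma_k$. It is small, since its fibers over $\Sigma_{k+q}$ have dimension $kq$, while this stratum has codimension $q(2k+q+r)$ in $\overline\Sigma_k$. Thus the stalk cohomology of $IC(\overline\Sigma_k)[-N-kr]$ at $0$ is that of the Grassmannian $Gr(k,p)$, shifted to begin in degree $k(k+2r)$. The dimensions $\binom pk$ of these stalks add up to $\dim H^*(\Omega;\Q)$. So the spectral sequence of the truncations degenerates, and the $k$-th stalk is $\cP_k/\cP_{k-1}$.

These constructions take place in mixed Hodge modules \cite{Sa}. Each perverse cohomology module is simple and generically constant of rank one, so it is a Tate twist of the usual intersection complex. Therefore weight minus degree is constant on $\cP_k/\cP_{k-1}$. On a monomial, weight minus degree is the length. Assume the claim for $k-1$. In degree $k(k+2r)$, the quotient $H^*(\Omega;\Q)/\cP_{k-1}$ is then spanned by one monomial, of length $k$. So the constant is $k$. Comparing dimensions proves the claim for $k$.

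Let $\alpha\neq0$ have degree $i$ and be a combination of monomials of level less than $c$. Let $k$ be the greatest length occurring in it. Since $\alpha\notin\cP_{k-1}$, its image in the stalk cohomology of $P=\ptau^{\geq N+kr}K$ is nonzero. As $i<c+kr$, Lemma \ref{L:perv} i) shows that this image remains nonzero in $H^i(B\setminus Z;f_0^*P)$. By the first description in \eqref{E:maps}, $f_0^*\alpha\neq0$.

A monomial of length $k$ and degree $i>n+kr$ comes from the stalk cohomology of $P=\ptau^{\leq N+kr}K$. Its image under the second map in \eqref{E:maps} then comes from $\cH^i(f_0^\natural P)_0$, which is zero by Lemma \ref{L:perv} ii).
\end{proof}

\section{Vanishing of Classes on Zariski Neighborhoods}\label{S:zar}

In this section and the next, matrices are square and coefficients are rational. A class in $H^*(F)$ is \emph{multihomogeneous} if it is a combination of monomials having the same degree, the same length and, when $\chi$ is present, the same exponent of $\chi$.

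Let $Y$ be a complex affine variety. We call a compact polyhedron $C\subset Y$ an \emph{approximation set} if the regular functions on $Y$ are uniformly dense in the continuous complex functions on $C$.

\begin{Proposition}\label{P:zar}
Let $G:Y\to F$ be a regular map, $C\subset Y$ an approximation set, and $\alpha\in H^*(F)$ a multihomogeneous class of positive degree. If $G^*\alpha$ vanishes on $C$, then it vanishes on a Zariski open neighborhood of $C$.
\end{Proposition}

The proof converts a class of length $k$ into a Chern class on the product with the torus $T^k=\R^k/\Z^k$. Let $\cE$ be an algebraic vector bundle on $Y$ with $k$ commuting algebraic automorphisms over the identity of $Y$. We call $E=(\R^k\times\cE)/\Z^k$ a \emph{clutched bundle} on $T^k\times Y$. Such bundles are closed under direct sums, tensor products and pull-back by regular maps. We allow $k=0$.

\subsection*{Sections of Clutched Bundles}

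\begin{Lemma}\label{L:sect}
Let $C\subset Y$ be an approximation set, and let $E$ be a clutched bundle that is topologically trivial on $T^k\times C$. Then there is a Zariski open set $W\supset C$ such that $c_q(E)$ vanishes on $T^k\times W$ for all $q>k$.
\end{Lemma}

\begin{proof}
Let $\rho$ be the rank of $E$; we may assume $\rho>k$. We construct $\rho-k$ pointwise independent continuous sections on $T^k\times W$.

A trivialization on $T^k\times C$ is a continuous, $\Z^k$-equivariant family of isomorphisms $s(\theta):C\times\C^\rho\to\cE|_C$, for $\theta\in\R^k$. Fix vectors $u_{i,j}\in\C^\rho$, for $0\leq i\leq k$ and $1\leq j\leq\rho$, such that any $\rho$ of them are independent. Take the barycentric subdivision of a fine $\Z^k$-invariant triangulation of $\R^k$. Each vertex $v$ is the barycenter of a simplex of some dimension $i(v)$, and the vertices of any one simplex have distinct values $i(v)$.

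Since $\cE$ is a summand of a trivial bundle, its algebraic sections are dense in its continuous sections over $C$. Choose algebraic sections $\sigma_{v,j}$ of $\cE$, equivariantly in $v$, that approximate $s(v)u_{i(v),j}$ on $C$. If the triangulation is fine enough, then $s(v')^{-1}s(v)$ is uniformly close to the identity for adjacent vertices $v,v'$. So, with close enough approximations, the following holds at every point of $C$:
\begin{equation}\label{E:gp}
\text{for each simplex $\Delta$, any $\rho$ of the $\sigma_{v,j}$ with $v\in\Delta$ are independent.}
\end{equation}
Modulo $\Z^k$ these are finitely many Zariski open conditions. Let $W\supset C$ be the set where they hold.

Let $b_v(\theta)$ be the barycentric coordinate of $\theta$ at $v$, and put
\[
\varphi_{v,j}(\theta)=\max\{0,\ (\rho-k)\,b_v(\theta)-j+1\}.
\]
The number of pairs $(v,j)$ with $\varphi_{v,j}(\theta)\neq0$ is $\sum_v\lceil(\rho-k)\,b_v(\theta)\rceil$. At most $k+1$ of the $b_v(\theta)$ are nonzero, and their sum is $1$. So this number lies between $\rho-k$ and $\rho$.

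For each $j$ and each $\Z^k$-orbit of vertices, the sum of $\varphi_{v,j}(\theta)\sigma_{v,j}(y)$ over the orbit is a continuous section of $E$. These finitely many sections define a map to $E$ from a trivial bundle, with fiber $\C^a$ say. By \eqref{E:gp}, its kernel at any point of $T^k\times W$ is a coordinate subspace of $\C^a$ of codimension at least $\rho-k$. There are only finitely many such subspaces. A general subspace of $\C^a$ of dimension $\rho-k$ meets each of them in $0$, and so gives the required sections.
\end{proof}

\subsection*{Clutched Bundles on the Universal Milnor Fiber}
Write $\rch E=\operatorname{ch}E-\operatorname{rank}E$, and let $t_1,\dots,t_k$ be the standard basis of $H^1(T^k)$.

We first express $\chi$ algebraically. In the symmetric case with $m$ even, the two eigenspaces of the Hodge star on $\bigwedge^{m/2}\C^m$ give algebraic bundles $\cE_\pm$ on $F$, whose sum is trivial. The difference of the corresponding characters of $SO_m$ is $\prod_{i=1}^{m/2}(e^{y_i}-e^{-y_i})$. The Pontryagin classes of the standard bundle vanish, because its complexification is trivial. So, with a suitable labeling,
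\begin{equation}\label{E:euler}
\rch\,\cE_\pm=\pm2^{m/2-1}\chi .
\end{equation}

\begin{Lemma}\label{L:ch}
If $\alpha\in H^*(F)$ is multihomogeneous of positive degree and length $k$, there is a clutched bundle $E$ on $T^k\times F$ with $\rch E=b\,t_1\cdots t_k\,\alpha$ for some integer $b\neq0$.
\end{Lemma}

\begin{proof}
Let $\cS$ be the set of $x\in H^*(T^k\times F)$ such that both $x$ and $-x$ have the form $\rch E$ with $E$ clutched. Direct sums make $\cS$ an additive group. It is closed under products, because
\[
\rch E\cdot\rch E'=\rch(E\otimes E')-(\operatorname{rank}E')\,\rch E-(\operatorname{rank}E)\,\rch E'.
\]
Note that $F\subset SL_m(\C)$ in all three cases. Given a representation $\pi$ of $SL_m(\C)$, let the $i$-th generator of $\Z^k$ act on the trivial bundle by $\pi(A)$ at the point $A\in F$, and let the others act trivially. The reduced Chern character of this bundle is, up to a fixed sign, $t_i$ times the cohomology suspension of $\operatorname{ch}\pi\in H^*(BSL_m(\C))$, restricted to $F$. Using $\pi(A)^{-1}$ changes its sign. So this class lies in $\cS$, and the same holds for virtual representations.

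For the $q$-th Adams operation on the standard representation, the class is
\[
t_i\sum_{j=2}^m q^j\gamma_j\,e_{2j-1}|_F,
\]
with nonzero constants $\gamma_j$ independent of $q$. Varying $q$ shows that every $t_ie_{2j-1}$ lies in the rational span of $\cS$. So does $\chi$, by \eqref{E:euler}. Taking products and sums, $t_1\cdots t_k\,\alpha$ lies in this span.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:zar}]
Let $k$ be the length of $\alpha$, and write $\deg\alpha+k=2q$. All generators of $H^*(F)$ have degree greater than $1$, so $q>k$. Let $E$ be the pull-back to $T^k\times Y$ of the bundle in Lemma \ref{L:ch}. On the finite complex $T^k\times C$ we have $\rch E=0$, so the reduced $K$-theory class of $E$ there is torsion. Replace $E$ by a direct sum of copies of $E$ and a trivial bundle, so that it becomes trivial on $T^k\times C$.

By Lemma \ref{L:sect}, $c_q(E)$ vanishes on $T^k\times W$ for some Zariski open $W\supset C$. Since $\rch E$ is concentrated in degree $2q$, Newton's identities give $c_q(E)=\pm(q-1)!\,\rch E$. This is a nonzero multiple of $t_1\cdots t_k\,G^*\alpha$. By the K\"unneth formula, $G^*\alpha$ vanishes on $W$.
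\end{proof}

\section{Classification of the Characteristic Subalgebras}\label{S:class}

We call an ideal of $H^*(F;\Q)$ \emph{multigraded} if it is generated by multihomogeneous classes.

\begin{Thm}\label{T:class}
Fix $m$ and one of the three types of square matrices. For an ideal $I\subset H^*(F;\Q)$ the following are equivalent.
\begin{itemize}
\item[a)] There are an integer $n$ and a germ $f_0:\C^n,0\to M,0$, with $H\circ f_0\not\equiv0$, such that $\ker f_{0,w}^*=I$.
\item[b)] $I$ is proper and multigraded.
\end{itemize}
When they hold, $\cA(f_0;\Q)\simeq H^*(F;\Q)/I$, and $f_0$ can be taken to be a homogeneous polynomial map.
\end{Thm}

\begin{proof}
Assume a). The kernel is proper, since it does not contain $1$. The cohomology of a Milnor fiber carries a mixed Hodge structure, functorial for maps of germs that commute with the defining functions \cite{NA}; see also \cite{Sa}. For the homogeneous polynomial $H$ it is Deligne's structure on $H^*(F)$. Thus $I$ is a graded mixed Hodge substructure of $H^*(F)$, and it is invariant under monodromy.

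The class $e_{2j-1}$ has type $(j,j)$, and $\chi$ has type $(m/2,m/2)$ by \eqref{E:euler}. So the decomposition of $H^i(F)$ by length is its decomposition into Tate structures of distinct weights $i+k$. Every substructure respects this decomposition. The monodromy is multiplication by $\zeta=e^{2\pi\sqrt{-1}/d}$, where $d=\deg H$. It is the restriction of a translation of $SL_m(\C)$, so it fixes each $e_{2j-1}$. When $\chi$ is present, it multiplies the Hodge star by $\zeta^{m/2}=-1$, so it exchanges $\cE_\pm$ and sends $\chi$ to $-\chi$. Hence $I$ is multigraded.

Now assume b). Choose multihomogeneous generators $\alpha_1,\dots,\alpha_s$ of $I$, scaled to be integral. They have degree at least $2$.

\emph{Step 1: a continuous map with kernel $I$.} Let $\Phi$ be the homotopy fiber of the map $F\to\prod_iK(\Z,\deg\alpha_i)$ defined by the $\alpha_i$. The space $F$ has the homotopy type of a simply connected compact symmetric space, and so it is formal. Hence $\Phi\to F$ has the rational model
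\[
H^*(F)\longrightarrow\bigl(H^*(F)\otimes\Lambda(\xi_1,\dots,\xi_s),\ d\xi_i=\alpha_i\bigr),
\]
where $\Lambda$ denotes the free graded commutative algebra \cite[\S15]{FHT}. The differential lowers the number of factors $\xi_i$ by one. So the boundaries lying in $H^*(F)$ are exactly the elements of $I$, and $I$ is the kernel of $H^*(F)\to H^*(\Phi)$.

Choose a finite polyhedron $C$, with a map to $\Phi$, whose homology has the same image in $H_*(F)$ as that of $\Phi$. We obtain $g:C\to F$ with $\ker g^*=I$.

\emph{Step 2: a regular map with kernel $I$.} Embed $C$ in $\R^a\subset\C^a$. By the Weierstrass theorem we can approximate $g$ on $C$ by a polynomial map $P:\C^a\to M$. Put
\[
Y=\{(y,t)\in\C^a\times\C:t^dH(P(y))=1\},\qquad G(y,t)=tP(y)\in F.
\]
Then $Y$ is an affine variety, and a finite unramified cover of $\{H\circ P\neq0\}$. If the approximation is close, the preimage $\widetilde C\subset Y$ of $C$ consists of $d$ copies of $C$, on which $G$ is homotopic to the maps $\zeta^ig$. As $I$ is invariant under monodromy, it is the kernel of $H^*(F)\to H^*(\widetilde C)$. Moreover, every continuous function on $\widetilde C$ is a polynomial in $t$ with coefficients continuous on $C$. So $\widetilde C$ is an approximation set.

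By Proposition \ref{P:zar}, all the $G^*\alpha_i$ vanish on some Zariski open $W\supset\widetilde C$. The union of $\{H\circ P=0\}$ and the image of $Y\setminus W$ is a Zariski closed subset of $\C^a$ disjoint from $C$. Let $q_1,\dots,q_u$ be equations for it, and put $q=\sum q_i\bar q_i$, where the bar conjugates the coefficients. Then $q$ vanishes on this subset, and it is positive on $C\subset\R^a$. Thus $Y_q=\{(y,t)\in Y:q(y)\neq0\}$ satisfies $\widetilde C\subset Y_q\subset W$. It follows that the kernel of $G^*:H^*(F)\to H^*(Y_q)$ is exactly $I$.

\emph{Step 3: a germ with kernel $I$.} Choose $b>\deg(qP)$, and define
\[
f_0(x_0,x)=x_0^b\,q(x/x_0)\,P(x/x_0),\qquad (x_0,x)\in\C\times\C^a.
\]
This is a homogeneous polynomial map to $M$ which vanishes where $x_0=0$. By homogeneity, $f_{0,w}$ may be replaced by the restriction of $f_0$ to $F_0=(H\circ f_0)^{-1}(1)$. That restriction is the composite of $G$ with
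\[
F_0\longrightarrow Y_q,\qquad (x_0,x)\longmapsto\bigl(x/x_0,\ x_0^b\,q(x/x_0)\bigr).
\]
The latter is a $b$-sheeted covering, so it is injective on rational cohomology. Hence $\ker f_{0,w}^*=I$.
\end{proof}

\section{Examples and Remaining Problems}\label{S:ex}

The examples concern general $m\times m$ matrices.

\begin{Example}
Let $m\geq5$, and let the entries of $f_0$ be general quadratic forms in $10$ variables. Then $f_0$ is finitely determined, by Bertini's theorem, and it contains no kite map. By Corollary \ref{C:fd}, $\cA(f_0;\Z)$ has the basis
\[
1,\quad e_3,\quad e_5,\quad e_7,\quad e_3e_5,\quad e_9 .
\]
A kite map detecting $e_9$ would need at least $25$ variables.
\end{Example}

\begin{Example}
Both numerical hypotheses of Theorem \ref{T:height} are sharp. Take $\ell=m\geq2$. The class $e_{2m-1}$ is the pull-back of the generator of $H^{2m-1}(\C^m\setminus\{0\})$ by the first column.

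In the generic matrix $(x_{ij})$, replace $x_{11}$ by $x_{11}^\mu$. Then $X_m=\{0\}$ has codimension $m^2$ and multiplicity $\mu$. The first column factors through a self-map of $\C^m\setminus\{0\}$ of degree $\mu$. So $a\,e_{2m-1}$ maps to zero whenever $\mu a=0$ in $R$.

Next replace $x_{11}$ by $0$, so that $n=m^2-1$. Then $X_k$ has codimension $k^2$ for all $k<m$, and $X_m$ has codimension $m^2-1$. The first column lies in $\C^{m-1}\setminus\{0\}$, so $e_{2m-1}$ maps to zero. For $m\geq3$ we have $2m-1<n$. Thus this example also shows that Corollary \ref{C:fd} fails if one assumes only that the $X_k$ have the expected codimension away from the origin.
\end{Example}

\begin{Example}
For $m=5$ and $\lambda\in\Q^*$, let $I_\lambda=(e_3e_9-\lambda e_5e_7)$. Let $I'$ be the ideal generated by the four monomials of length $3$. By Theorem \ref{T:class}, each of these ideals is the kernel for some germ. They all contain the same monomials, namely those of length at least $3$. Yet the characteristic subalgebra has dimension $1$ in degree $12$ for $I_\lambda$, and dimension $2$ for $I'$. So the list of surviving monomials, which the first problem in \cite[\S2]{D2} asks for, does not in general determine even the Poincar\'e polynomial of $\cA(f_0;\Q)$.
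\end{Example}

\subsection*{Remaining Problems}
For finitely determined germs the characteristic subalgebra of the Milnor fiber is now known completely. The following questions are not settled here.
\begin{itemize}
\item[1)] For the complement of a finitely determined germ, determine the characteristic cohomology in degree $n$ for square matrices, and in level $n$ for non-square matrices. Theorem \ref{T:height} and Remark \ref{R:wh} cover only some cases.
\item[2)] Find an analogue of Theorem \ref{T:class} with finite coefficients.
\item[3)] The germs constructed in \S\ref{S:class} have many variables, and $H\circ f_0$ is in general not reduced. Determine which ideals occur for a given $n$, or with $H\circ f_0$ reduced.
\end{itemize}

\end{document}
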